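\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\semi}{\mathrm{sc}}
\DeclareMathOperator{\Crt}{Crt}
\DeclareMathOperator{\Ent}{Ent}
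\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{Complexity of Mixed $p$-spin Hamiltonians\\ with a General Single-Site Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the annealed complexity of mixed $p$-spin Hamiltonians on $\R^N$ with a single-site potential that need not be even, convex, or of polynomial growth. The answer holds in every open energy window and is a finite-dimensional variational formula. The same theorem gives the annealed complexity of the classical TAP free energy. We also count critical points by index. For the pure models with even convex potentials treated by Chen, Lu and Sen, this yields a bound on the ground state energy that is always strictly smaller than theirs.
\end{abstract}

\tableofcontents

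\section{Introduction and Main Results}\label{sec:intro}

\noindent The Kac--Rice formula turns the mean number of critical points of a Gaussian landscape into an integral of a random determinant. For rotationally invariant models this integral involves only a few real variables \cite{Fyo,ABC,AB}. A potential that acts on each coordinate separately destroys this reduction. Chen, Lu and Sen \cite{CLS} nevertheless computed the complexity of the pure $p$-spin model with an even, convex, polynomial-type potential, as a supremum over probability measures. They mention multi-well potentials as a case that their arguments do not reach.

In this work we remove these structural restrictions and reduce the problem over measures to finitely many real variables. Fix integers $1\le p\le P$ with $P\ge2$, and $\beta_p,\dots,\beta_P\ge0$ with $\beta_p\beta_P>0$. Sums over $k$ always run over the degrees with $\beta_k>0$. With i.i.d.\ standard normal coefficients, let
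\[
X_k(\sigma)=\frac{\beta_k}{N^{(k-1)/2}}\sum_{i_1,\dots,i_k=1}^Ng_{i_1,\dots,i_k}\sigma_{i_1}\cdots\sigma_{i_k},\qquad X=\sum_kX_k,\qquad \xi(q)=\sum_k\beta_k^2q^k .
\]
The model is \emph{pure} if $p=P$ and \emph{mixed} otherwise. For an open interval $J$, we study
\begin{equation}\label{eq:H}
H_N(\sigma)=X(\sigma)-\sum_{i=1}^NV(\sigma_i)-NU\big(\|\sigma\|^2/N\big),\qquad\sigma\in J^N.
\end{equation}

\begin{assumption}\label{ass}
We have $V(0)=U(0)=0$, and one of the following holds.
\begin{itemize}
\item[(S)] (Soft spins.) $J=\R$, $U\equiv0$, $V\in C^2(\R)$, and for some $\gamma\in(0,1]$ and some polynomial $V_0$,
\begin{gather}
|V'(x)|\ge|x|^{P-1+\gamma},\quad |V''(x)|\le|V'(x)|^{1/\gamma},\quad V(x)=o(V'(x)^2)\qquad\text{as }|x|\to\infty,\label{eq:growth}\\
V''(x)=V_0(x)+O(|x|^{p-2+\gamma})\qquad\text{as }x\to0.\label{eq:origin}
\end{gather}
\item[(T)] (TAP free energy.) $J=(-1,1)$, $V'(x)=\operatorname{atanh}x-h$ with $h\in\R$, and $U'(q)=\frac12(1-q)\xi''(q)$.
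\end{itemize}
\end{assumption}

Condition \eqref{eq:origin} is automatic if $p=1$ or if $V$ is $C^{p+1}$ near $0$. Let $\ind(\sigma)$ be the number of positive eigenvalues of $\nabla^2H_N(\sigma)$, so that local maxima have index $0$. For Borel sets $B\subseteq\R$ and $A\subseteq[0,1]$, put
\[
\Crt_N(B,A)=\big|\{\sigma\in J^N\setminus\{0\}:\nabla H_N(\sigma)=0,\ H_N(\sigma)/N\in B,\ \ind(\sigma)/N\in A\}\big|
\]
and $\Crt_N(B)=\Crt_N(B,[0,1])$. To a probability measure $\mu$ on $J$ we attach the numbers
\[
q=\int x^2d\mu,\qquad r=\int xV'd\mu,\qquad v=\int Vd\mu,\qquad w=\int V'^2d\mu .
\]
Let $\cM$ be the set of $\mu$ with $q>0$ and $w<\infty$. Write $\Ent(\mu)=-\int f\log f\,dx$ if $\mu$ has density $f$, and $\Ent(\mu)=-\infty$ otherwise. Let $\semi_s$ be the semicircle law of variance $s$, let $\nu_\mu$ be the image of $\mu$ under $V''+2U'(q)$, and set
\[
\Phi_s(\nu)=\int\log|\lambda|\,(\nu\boxplus\semi_s)(d\lambda),\qquad \iota(\mu)=(\nu_\mu\boxplus\semi_{\xi''(q)})\big((-\infty,0)\big).
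\]
With $\min\varnothing=+\infty$, define
\begin{equation}\label{eq:Gamma}
\Gamma_q(z_0,z_1)=\min\Big\{\sum_k\frac{y_k^2}{2\beta_k^2q^k}\ :\ \sum_ky_k=z_0,\ \sum_kky_k=z_1\Big\}.
\end{equation}
This is a positive definite quadratic form for mixed models. For pure models it is finite only when $z_1=Pz_0$. Finally, for $\mu\in\cM$ and $u\in\R$, let
\begin{align}
\cD(\mu)&=\Phi_{\xi''(q)}(\nu_\mu)-\tfrac12\log\big(2\pi\xi'(q)\big),\notag\\
\cQ(\mu,u)&=\frac{w-r^2/q}{2\xi'(q)}+\Gamma_q\big(u+v+U(q),\,r+2qU'(q)\big),\label{eq:Q}\\
\cI(\mu,u)&=\Ent(\mu)+\cD(\mu)-\cQ(\mu,u),\qquad\qquad \Sigma(u)=\sup_{\mu\in\cM}\cI(\mu,u).\notag
\end{align}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold and let $B$ be a nonempty open interval. In case (T), suppose that $0$ is not an endpoint of $B$. Then
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\frac1N\log\E\Crt_N(B)=\sup_{u\in B}\Sigma(u)\in[-\infty,\infty),
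\end{equation}
and the limit is finite for $B=\R$. Moreover,
\begin{equation}\label{eq:finite}
\Sigma(u)=\sup_{q,r,v}\Big\{S(q,r,v)+\frac{r^2}{2q\xi'(q)}-\Gamma_q\big(u+v+U(q),\,r+2qU'(q)\big)\Big\},
\end{equation}
where $r,v\in\R$, $q>0$ (with $q<1$ in case (T)), and
\begin{equation}\label{eq:S}
\begin{split}
S(q,r,v)=\inf_{\lambda\in\R^3,\,a\in\R}\ \sup_{b>0}\Big\{\frac{a^2-b^2}{2\xi''(q)}+\log\int_J&\frac{|V''(x)+2U'(q)-a-ib|}{\sqrt{2\pi\xi'(q)}}\,e^{-V'(x)^2/(2\xi'(q))}\\
&\times e^{\lambda_1(x^2-q)+\lambda_2(xV'(x)-r)+\lambda_3(V(x)-v)}\,dx\Big\}.
\end{split}
\end{equation}
\end{theorem}

Our second result sorts the critical points by index. Interiors of subsets of $[0,1]$ are relative to $[0,1]$.

\begin{theorem}\label{thm:index}
Assume (S). Let $B$ be a closed interval with nonempty interior and $0\notin B$.
\begin{itemize}
\item[(i)] For every Borel set $A\subseteq[0,1]$, all limit points of $N^{-1}\log\E\Crt_N(B,A)$ lie between
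\[
\sup\{\cI(\mu,u):u\in B^\circ,\ \iota(\mu)\in A^\circ\}\quad\text{and}\quad\sup\{\cI(\mu,u):u\in B,\ \iota(\mu)\in\bar A\}.
\]
\item[(ii)] Suppose that on each of the two half-lines $V$ is a finite linear combination of powers of $|x|$. If $1\le k_N=o(N)$, then
\[
\lim_{N\to\infty}\frac1N\log\E\Crt_N(B,[0,k_N/N])=\sup\{\cI(\mu,u):u\in B,\ \iota(\mu)=0\}.
\]
\end{itemize}
\end{theorem}

We apply this to the ground state energy $u_N=N^{-1}\max H_N$. For $u>0$, let
\[
\Theta(u)=\sup\{\cI(\mu,u'):u'\ge u\},\qquad\Theta_0(u)=\sup\{\cI(\mu,u'):u'\ge u,\ \iota(\mu)=0\},
\]
and put $u_c=\inf\{u>0:\Theta(u)<0\}$ and $u_0=\inf\{u>0:\Theta_0(u)<0\}$.

\begin{theorem}\label{thm:ground}
Assume (S) and that $V(x)\to+\infty$ as $|x|\to\infty$. Then almost surely
\[
\limsup_{N\to\infty}u_N\le u_0\le u_c<\infty .
\]
Suppose in addition that $\inf V''\le0$. Then $\Theta_0(u)<\Theta(u)$ for every $u>0$, and if $u_0>0$ there is $u>u_0$ with $\Theta(u)>0$. In particular, $u_0<u_c$ whenever $u_c>0$.
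\end{theorem}

\begin{example}
Case (S) contains every polynomial $V$ of degree greater than $P$ with $V(0)=0$, such as the tilted double well $x^4-2x^2-hx$ when $P\le3$. It also contains $\cosh x-1$ for every mixture.
\end{example}

\begin{remark}\label{rem:CLS}
Let $\xi(q)=q^p$ and let $V$ satisfy \cite[Assumption 1.1]{CLS}. Then (S) holds with $V_0=0$. We have $\cI(\mu,u)=-\infty$ unless $u=\int(xV'/p-V)d\mu$, and for this $u$, $\cI(\mu,u)$ is the functional of \cite{CLS}. We show in Section \ref{sec:proofmain} that \eqref{eq:main} then also holds for $B=[u,\infty)$. This recovers the main theorem of \cite{CLS}. (Omitting the origin is harmless, since $u_N>0$ with probability at least $1/2$.)

For these models $V''(0)=0$. Also $u_0>0$, as one sees by evaluating $H_N$ at a small multiple of the maximizer of $X$ on $\{\pm1\}^N$. So the bound $\limsup u_N\le u_c$ of \cite{CLS} is \emph{never} sharp. Moreover, for $u$ slightly larger than $u_0$, the mean number of critical points above level $u$ is exponentially large, although with high probability there are none. In the spherical pure $p$-spin model, by contrast, the first moment does locate the ground state \cite{ABC,Sub}.
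\end{remark}

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Paper & Gaussian field & Potential & Result\\\hline
\cite{BBM2} & Isotropic & Quadratic & Limit, for all points and for minima\\\hline
\cite{FMM} & Spiked $2$-spin & TAP & Upper bound\\\hline
\cite{BCG} & $2$-spin & TAP & Asymptotics of the determinant\\\hline
\cite{Bou} & Mixed & Generalized TAP & Lower bound\\\hline
\cite{CLS} & Pure & Even, convex, polynomial-type & Limit, supremum over measures\\\hline
This paper & Mixed & General (S), or TAP & Limit, finite-dimensional formula\\\hline
\end{tabular}
\caption{Kac--Rice computations with potentials that are not rotationally invariant.}\label{table}
\end{table}

We end this section by placing these results among earlier ones; see Table \ref{table}. The closest work is \cite{CLS}, from which we take the form of the functional and the use of the Wegner estimate of \cite{APSSS}. Determinant asymptotics through concentration were developed by Ben Arous, Bourgade and McKenna \cite{BBM1}. The TAP count goes back to the non-rigorous computation of Bray and Moore \cite{BM}, whose functional corresponds to $b=0$ in \eqref{eq:S}. Belius, Concetti and Genovese \cite{BCG} proved the Bray--Moore formula for the determinant and announced a computation of the complexity. We are not aware that it has appeared. Variational formulas for $\Phi_s$ occur in \cite{BM,BCG,CBG}. The version we use, Lemma \ref{lem:minmax}, follows from Biane's work \cite{Bia} and a convexity property of the kind exploited in \cite{BBM2}. For empirical risk landscapes, Kac--Rice problems over measures were recently reduced to scalar ones in \cite{MS,MBB}.

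Three questions are not settled here. We do not compute the quenched complexity. For index exactly $0$ we prove only the upper bound, because one eigenvalue of the Hessian can leave the bulk, as is known for the TAP free energy \cite{ABM,BCG}. Finally, we do not determine which of the stationary points discussed in the physics literature, if any, attains \eqref{eq:finite} in case (T).

\section{Notation and Structure}

\subsection{Notations}

\begin{itemize}
\item Norms are Euclidean norms or operator norms. The empirical spectral measure of $A$ is $\mu_A$. The matrix $G$ is an $N\times N$ GOE with $\E G_{ij}^2=(1+\delta_{ij})/N$.
\item Probability measures carry the weak topology. Balls refer to the bounded Lipschitz metric, so they are convex.
\item $L_\sigma=N^{-1}\sum_i\delta_{\sigma_i}$. When $\sigma$ is given, $q,r,v,w$ refer to $L_\sigma$. We abbreviate
\[
\xi'=\xi'(q),\qquad s=\xi''(q),\qquad\kappa=\xi'+qs,\qquad\tilde r=r+2qU'(q).
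\]
\item $\cQ(\mu,B)=\inf_{u\in B}\cQ(\mu,u)$ and $\displaystyle\cQ_0(\mu)=\cQ(\mu,\R)=\frac{w-r^2/q}{2\xi'}+\frac{\tilde r^2}{2q\kappa}$. Note that $r^2\le qw$.
\item $\theta(x)=xV'(x)/P-V(x)$. Then $P\theta'=xV''-(P-1)V'$ and $(V/x^P)'=P\theta/x^{P+1}$. In case (S) we have $|V|/x^P\to\infty$. So $\theta$ is unbounded on $[1,\infty)$, and it is unbounded above there if $V\to+\infty$.
\item Constants $c,C>0$ may depend on $\xi$ and $V$, but never on $N$, $\sigma$ or $\mu$.
\end{itemize}
In case (T), \eqref{eq:origin} holds with $\gamma=1$. In both cases,
\begin{gather}
\xi'\le\kappa\le P\xi',\qquad|U'(q)|+q|U''(q)|\le C\sqrt s,\label{eq:U}\\
1+x^2+|xV'|+|V|+\log(1+|V''|)=o(V'^2)\quad\text{at the ends of }J,\label{eq:ui}
\end{gather}
and $\int_J(1+|V''|)e^{-cV'^2}dx<\infty$ for every $c>0$. We often use Gibbs' inequality, $\Ent(\mu)+\int\log f\,d\mu\le\log\int f\,dx$, in which equality holds when $\mu$ has density proportional to $f$.

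\subsection{Sketch of Proof: Main Difficulties}

\noindent\textbf{Difficulty 1: The determinant.} The conditioned Hessian is a GOE plus an unbounded diagonal matrix and a matrix of rank two, and its scale degenerates as $\sigma\to0$. We write $\Phi_s$ as a min-max of affine functionals. This shows that, up to a small uniform error, $\Phi_s(\nu)$ is an affine functional plus a function of finitely many bounded statistics of $\nu$. We deduce one upper bound on the Kac--Rice density that holds for all $\sigma\ne0$.

\medskip\noindent\textbf{Difficulty 2: The Laplace method.} The large deviation argument of \cite{CLS} relies on the monotonicity of $V'$. Instead, we cut the space of measures into convex cells on which the exponent is almost concave. On each cell we use subadditivity of entropy, in the manner of Csisz\'ar's bound for convex sets \cite{Csi}. This step uses no information on the shape of $V$.

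\medskip\noindent\textbf{Difficulty 3: The variational problem.} The min-max formula does not make $\Phi_s$ convex or concave. It does show that $\Ent(\mu)+\Phi_s(\nu_\mu)$ is concave in $\mu$ at fixed $q$. Convex duality then gives \eqref{eq:finite}.

\subsection{Structure of the Paper}

\noindent Section \ref{sec:first} sets up the Kac--Rice integral, and Section \ref{sec:uniform} bounds its integrand. Section \ref{sec:var} proves \eqref{eq:main} and Theorem \ref{thm:index}. Section \ref{sec:analysis} proves \eqref{eq:finite} and Theorem \ref{thm:ground}. The appendices do not depend on the rest of the paper.

\section{First Moment of the Complexity}\label{sec:first}

\noindent For $\sigma\ne0$, let $\PP_\sigma$ be the law of the disorder conditioned on $\nabla H_N(\sigma)=0$. Put $M=-\nabla^2H_N(\sigma)$ and, for an event $E$,
\begin{equation}\label{eq:rho}
\rho_N(\sigma;E)=(\xi'/\kappa)^{1/2}(2\pi\xi')^{-N/2}e^{-N\cQ_0(L_\sigma)}\,\E_\sigma\big[|\det M|\one_E\big].
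\end{equation}
We write $\rho_N(\sigma)$ when $E$ is the sure event.

\begin{proposition}\label{prop:KR}
For all Borel sets $B$ and $A$,
\[
\E\Crt_N(B,A)=\int_{J^N\setminus\{0\}}\rho_N\big(\sigma;\{H_N(\sigma)/N\in B,\ \ind(\sigma)/N\in A\}\big)\,d\sigma .
\]
\end{proposition}

\subsection{Covariance Structure}

\noindent Let $\hat\sigma=\sigma/\|\sigma\|$, $\Pi=I-\hat\sigma\hat\sigma^\top$ and $D=\diag(V''(\sigma_i)+2U'(q))$.

\begin{lemma}\label{lem:cond}
The density of $\nabla H_N(\sigma)$ at $0$ is the prefactor in \eqref{eq:rho}. Under $\PP_\sigma$ the following hold.
\begin{itemize}
\item[(i)] The vector $Y=(X_k(\sigma)/N)_k$ lies in the affine space $\{\sum ky_k=\tilde r\}$, which is a point for pure models. Its density there is proportional to $\exp(-N\sum y_k^2/(2\beta_k^2q^k))$. For every interval $B$,
\[
\PP_\sigma(H_N(\sigma)/N\in B)\le e^{-N(\cQ(L_\sigma,B)-\cQ_0(L_\sigma))}.
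\]
\item[(ii)] On an extended probability space, $M=D+\sqrt s\,(G+R)$. Here $G$ is a GOE, $\Pi G\Pi$ is independent of $(Y,M\hat\sigma)$, and $R$ is symmetric with $\Pi R\Pi=0$. In particular $R$ has rank at most $2$. For every $m\ge1$, $(\E_\sigma\|R\|^{2m})^{1/m}\le C_m(1+\cQ_0(L_\sigma))$.
\end{itemize}
\end{lemma}

\begin{proof}
The fields $X_k$ are rotationally invariant in law, so we may describe them in an orthonormal basis whose first vector is $\hat\sigma$. In this basis, $X_k(\sigma)$, $\Pi\nabla X_k(\sigma)$ and $\Pi\nabla^2X_k(\sigma)\Pi$ involve the coefficients with exactly zero, one and two indices different from $1$. They are therefore independent. Their laws are $\mathcal N(0,N\beta_k^2q^k)$, $\mathcal N(0,k\beta_k^2q^{k-1}\Pi)$ and that of $(k(k-1)\beta_k^2q^{k-2})^{1/2}\,\Pi G\Pi$. The remaining derivatives are given by Euler's identities
\begin{equation}\label{eq:euler}
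\sigma\cdot\nabla X_k=kX_k,\qquad(\nabla^2X_k)\sigma=(k-1)\nabla X_k .
\end{equation}
Thus $\nabla X(\sigma)$ has covariance $\xi'\Pi+\kappa\hat\sigma\hat\sigma^\top$. The equation $\nabla H_N(\sigma)=0$ says that $\sum kY_k=\tilde r$ and $\Pi\nabla X=\Pi(V'(\sigma_i))_i$, and the last vector has squared norm $N(w-r^2/q)$. This gives the density and (i). The bound in (i) is the one-sided Gaussian tail bound.

For (ii), complete $-s^{-1/2}\Pi\nabla^2X\Pi$ to a GOE by an independent first row and column, and define $R$ by the stated identity. With $\zeta=(\nabla^2X)\hat\sigma$,
\[
\|R\|\le2\|G\|+s^{-1/2}\big(2\|\zeta\|+4q|U''(q)|\big).
\]
Let $g$ be the vector of all the coefficients. By \eqref{eq:euler}, $\zeta=Tg$ for a linear map $T$ with $\|T\|^2\le P^2s/N$. Under $\PP_\sigma$,
\begin{equation}\label{eq:g}
g=g_0+(\text{an orthogonal projection of a standard Gaussian vector}),\qquad\|g_0\|^2=2N\cQ_0(L_\sigma),
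\end{equation}
with $g_0$ deterministic. Since $\zeta$ has $N$ coordinates, the moment bound follows from this and \eqref{eq:U}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:KR}}

\noindent On $J^N\setminus\{0\}$, the field $\nabla H_N$ is Gaussian, has $C^1$ paths, and is nondegenerate at each point. For such a field, \cite[Theorems 6.2 and 6.4]{AW} give the Kac--Rice formula with bounded continuous weights depending on $(H_N,\nabla^2H_N)$, provided that almost surely no zero is degenerate. The formula extends to Borel weights because both sides define measures.

We check the proviso by the local time argument of \cite{AAL}. Let $O$ be open and relatively compact in $J^N\setminus\{0\}$. The mean of $\eps^{-N}\mathrm{Leb}\{\sigma\in O:\|\nabla H_N(\sigma)\|<\eps\}$ is bounded in $\eps$. By Fatou's lemma, its lower limit as $\eps\to0$ is finite almost surely. If $\sigma\in O$ is a critical point, this lower limit is at least $\mathrm{Leb}\{x:\|\nabla^2H_N(\sigma)x\|<1\}$, which is infinite when $\sigma$ is degenerate. \qed

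\section{Uniform Estimates and Truncation at the Origin}\label{sec:uniform}

\noindent This section prepares the upper bounds. Its goals are the following two propositions.

\begin{proposition}\label{prop:density}
Let $\eps\in(0,1)$. There is $N_0$ such that for all $N\ge N_0$, all $\sigma\ne0$, all intervals $B$ and all events $E$,
\[
\rho_N\big(\sigma;E\cap\{H_N(\sigma)/N\in B\}\big)\le\PP_\sigma(E)^{\eps/3}\exp\Big(N\big[\cD(L_\sigma)-(1-\eps)\cQ(L_\sigma,B)+\eps\big]\Big).
\]
\end{proposition}

\begin{proposition}\label{prop:origin}
We have $\displaystyle\lim_{N\to\infty}\frac1N\log\int_{\{0<q<e^{-N^3}\}}\rho_N(\sigma)\,d\sigma=-\infty$.
\end{proposition}

\subsection{A Priori Bounds}

\begin{lemma}
For all $\mu\in\cM$ and $u\in\R$,
\begin{gather}
q^\gamma+w/\xi'\le C(1+\cQ_0(\mu)),\label{eq:ap1}\\
\cI(\mu,u)\le C-\tfrac12\cQ(\mu,u).\label{eq:ap2}
\end{gather}
\end{lemma}

\begin{proof}
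Put $z=w/\xi'$. We have $w\le(w-r^2/q)+2\tilde r^2/q+8qU'(q)^2$, so \eqref{eq:U} gives $z\le C(1+\cQ_0)$. If $q\ge1$ we are in case (S), and Jensen's inequality gives $q^{P-1+\gamma}\le w+C$. Hence $q^\gamma\le C(1+z)$, which proves \eqref{eq:ap1}.

For \eqref{eq:ap2} it now suffices to show that $\Ent+\cD\le C_\eps+\eps z$ for every $\eps>0$. By Lemma \ref{lem:reg}(i) and \eqref{eq:U},
\begin{equation}\label{eq:Dbound}
\cD(\mu)\le\int\log\frac{C\sqrt s+|V''|}{\sqrt{\xi'}}\,d\mu .
\end{equation}
If $q\ge1$, use $\Ent\le\frac12\log(2\pi eq)$, $qs\le P\xi'$, \eqref{eq:growth} and Jensen's inequality. They give $\Ent+\cD\le C+C\log(1+w)$. This is enough, since $w=z\xi'\le C(1+z)^C$.

If $q<1$, Gibbs' inequality gives
\[
\Ent+\cD\le1+\eps z+\log\int_J\frac{C\sqrt s+|V''|}{\sqrt{\xi'}}\,e^{-\eps V'^2/\xi'-x^2/q}\,dx .
\]
We bound this integral uniformly in $q$. The term with $\sqrt s$ contributes at most $C\sqrt{qs/\xi'}\le C$. For the term with $|V''|$, fix a small $x_0>0$. The region $|x|\ge x_0$ contributes at most
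\[
\xi'(q)^{-1/2}e^{-x_0^2/q}\int_J|V''|e^{-\eps V'^2/\xi'(1)}dx\le C_\eps.
\]
On $[-x_0,x_0]$ the integrand is bounded if $p=1$. If $p\ge2$, then \eqref{eq:origin} leaves two possibilities. The first is $|V''|\le C|x|^{p-2}$, and then the contribution is at most $Cq^{(p-1)/2}/\sqrt{\xi'}\le C$. The second is that $V''$ is asymptotic to a nonzero monomial at $0$. Then $V'$ is monotone on $[-x_0,0]$ and on $[0,x_0]$, and the substitution $y=V'(x)/\sqrt{\xi'}$ bounds the contribution by $2\sqrt{\pi/\eps}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:density}}

\noindent Let $m=3/\eps$, and take $\eta$ from Lemma \ref{lem:detup} with accuracy $\eps/2$. We have $|\det M|\le|\det(M+i\eta\sqrt s)|$. Since $R$ has rank at most $2$, it follows that
\[
|\det M|\le s^{N/2}\,|\det(D/\sqrt s+G+i\eta)|\,(1+\|R\|/\eta)^2 .
\]
Apply H\"older's inequality with exponents $m,m,m,1/(1-\eps)$ to the two random factors and the two indicators. By Lemmas \ref{lem:cond} and \ref{lem:detup}, the expectation in \eqref{eq:rho} is at most
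\[
e^{N(\Phi_s(\mu_D)+\eps/2)}\cdot C_\eps(1+\cQ_0)\cdot\PP_\sigma(E)^{\eps/3}\cdot e^{-(1-\eps)N(\cQ(L_\sigma,B)-\cQ_0)} .
\]
For $N\ge N_0(\eps)$ we have $C_\eps(1+\cQ_0)\le e^{\eps N(1/2+\cQ_0)}$. Multiplying by the prefactor in \eqref{eq:rho} finishes the proof. \qed

\subsection{Proof of Proposition \ref{prop:origin}}

\noindent The domain is a ball of radius $t_0=\sqrt Ne^{-N^3/2}$, and its volume is at most $e^{CN-N^4/2}$. On it, Proposition \ref{prop:density} and \eqref{eq:Dbound} give
\begin{equation}\label{eq:crude}
\rho_N(\sigma)\le\exp\big(N[C-\tfrac12\log\xi'-\tfrac12\cQ_0(L_\sigma)]\big).
\end{equation}
If $p=1$, this is at most $e^{CN}$ and we are done. Let $p\ge2$. By \eqref{eq:origin}, $V'(x)=\sum_{j=0}^{p-1}c_jx^j+O(|x|^{p-1+\gamma})$ near $0$, with the corresponding expansion for $V''$.

Suppose first that $c_j\ne0$ for some $j\le p-2$. Then $|V'(x)|\ge c|x|^{p-2}$ near $0$, so $w\ge cq^{p-2}$. By \eqref{eq:ap1}, $\cQ_0\ge c/q-C$. Hence \eqref{eq:crude} is again at most $e^{CN}$.

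Suppose now that $c_0=\dots=c_{p-2}=0$. Put $t=\|\sigma\|$ and $W=X-H_N$. Then
\[
\|\nabla W\|\le Ct^{p-1},\qquad\|\nabla^2W\|\le Ct^{p-2},\qquad\|(\nabla^2W)\sigma-(p-1)\nabla W\|\le Ct^{p-1+\gamma}.
\]
In case (S) these follow from the expansions. In case (T) we must have $p=2$ and $h=0$, and they follow from $\nabla W=c\sigma+O(t^3)$ and $\nabla^2W=cI+O(t^2)$. With $g$ as in \eqref{eq:g}, we always have $\|\nabla X_k\|\le C\|g\|t^{k-1}$ and $\|\nabla^2X_k\|\le C\|g\|t^{k-2}$. At a critical point, \eqref{eq:euler} gives
\[
M\sigma=(\nabla^2W)\sigma-(p-1)\nabla W-\sum_k(k-p)\nabla X_k .
\]
So all singular values of $M$ are at most $C(1+\|g\|)t^{p-2}$, and the smallest is at most $C(1+\|g\|)t^{p-2+\gamma}$. The vector $g$ has at most $PN^P$ coordinates, and $\|g_0\|^2\le\|\nabla W\|^2/\xi'\le CN^{p-1}$. Therefore $\E_\sigma|\det M|\le N^{CN}t^{N(p-2)+\gamma}$. Since $\xi'\ge c(t^2/N)^{p-1}$, we get $\rho_N(\sigma)\le N^{CN}t^{\gamma-N}$. The integral of this bound over $\{t<t_0\}$ is at most $N^{CN}t_0^\gamma$. \qed

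\section{Establishing the Variational Formula}\label{sec:var}

\subsection{Auxiliary Lemmas}

\begin{lemma}\label{lem:compact}
\begin{itemize}
\item[(i)] Let $B$ be closed with $0\notin B$, and let $T<\infty$. The set $\cK_T=\{(\mu,u)\in\cM\times B:\cQ(\mu,u)\le T\}$ is compact. On it, $q$, $\cD$ and $\iota$ are continuous and $\cI$ is upper semicontinuous. Consequently $\{(\mu,u)\in\cM\times B:\cI(\mu,u)\ge\ell\}$ is compact for each $\ell\in\R$.
\item[(ii)] Let $\mu\in\cM$ have finite entropy. Approximate $\mu$ in one of three ways: by conditioning on sets that increase to full measure; by $(1+t\phi)\mu$, where $\phi$ is bounded with mean zero; or by $(1-t)\mu+t\pi$, where $\pi$ has bounded density and compact support in $J$. Here $t\downarrow0$. Then $q,r,v,w,\cD,\iota$ converge to their values at $\mu$, and the lower limit of the entropy is at least $\Ent(\mu)$.
\end{itemize}
\end{lemma}

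\begin{proof}
On $\cK_T$, both $q$ and $w$ are bounded by \eqref{eq:ap1}. By \eqref{eq:ui}, the measures are tight in $J$, and $x^2$, $xV'$, $V$ and $\log(1+|V''|)$ are uniformly integrable. The Cauchy--Schwarz inequality in \eqref{eq:Gamma} gives $|u+v+U(q)|\le\sqrt{2T\xi(q)}$. So $u$ is bounded, and $q\to0$ would force $u\to0$. Hence $q$ is bounded away from $0$.

Along a convergent sequence in $\cK_T$, the numbers $q,r,v$ converge, while $w$ and $\Gamma$ are lower semicontinuous. Thus $\cK_T$ is compact. The functional $\cD$ is continuous by Lemma \ref{lem:reg}(iii). The functional $\iota$ is continuous because $\nu\boxplus\semi_s$ has no atoms and is weakly continuous in $(\nu,s)$. Entropy is upper semicontinuous when second moments converge, by lower semicontinuity of the relative entropy with respect to a Gaussian. The last claim of (i) follows from \eqref{eq:ap2}.

Part (ii) follows from the same continuity properties and dominated convergence. For the entropy of the third family we use concavity.
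\end{proof}

Call $(\mu,y)$ \emph{regular} if $\mu\in\cM$ has finite entropy and compact support in $J$, if $y=(y_k)$ satisfies $\sum ky_k=\tilde r$, and if
\[
\Lambda(\mu,y):=\int x^2V''d\mu+2qU'(q)+4q^2U''(q)-\sum_kk(k-1)y_k\ne0 .
\]
The reason for this definition is that $q\,\hat\sigma^\top M\hat\sigma=\Lambda(L_\sigma,Y)$, by \eqref{eq:euler}. Put
\[
u(\mu,y)=\sum_ky_k-v-U(q),\qquad\cI^*(\mu,y)=\Ent(\mu)+\cD(\mu)-\frac{w-r^2/q}{2\xi'}-\sum_k\frac{y_k^2}{2\beta_k^2q^k}.
\]

\begin{lemma}\label{lem:regular}
If $\cI(\mu,u)>-\infty$, there are regular pairs $(\mu_n,y^n)$ with $u(\mu_n,y^n)\to u$, $\iota(\mu_n)\to\iota(\mu)$ and $\liminf\cI^*(\mu_n,y^n)\ge\cI(\mu,u)$.
\end{lemma}

\begin{proof}
Let $y$ attain the minimum defining the $\Gamma_q$ term of $\cQ(\mu,u)$. Whenever we perturb $\mu$, we adjust $y_P$ to keep $\sum ky_k=\tilde r$. By Lemma \ref{lem:compact}(ii), we may assume that $\mu$ has compact support. It remains to make $\Lambda$ nonzero.

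For a mixed model, the forms $\sum ky_k$ and $\sum k(k-1)y_k$ are not proportional, so a small change of $y$ suffices. For a pure model, $\Lambda$ equals $P\int x\theta'd\mu$ plus a polynomial in $q$, and this polynomial vanishes in case (S). Choose a uniform law $\pi$ on a compact interval for which $\Lambda\ne0$. This is possible because $\theta$ is not constant in case (S), and $x\theta'(x)\to\infty$ as $x\to1$ in case (T). Along $(1-t)\mu+t\pi$, $\Lambda$ is a polynomial in $t$ that is nonzero at $t=1$. It is therefore nonzero for small $t>0$.
\end{proof}

\subsection{Laplace-type Bounds}

\noindent For an interval $B$, let $B_\eps=B$ in case (S), and let $B_\eps$ be the $\eps$-neighborhood of $B$ in case (T).

\begin{proposition}\label{prop:upper}
Let $B$ be a nonempty interval and let $0<\eps\le1/10$. Let $\cC$ be a closed ball of probability measures on $J$, or the whole space. Then
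\[
\limsup_{N\to\infty}\frac1N\log\int_{\{q\ge e^{-N^3},\,L_\sigma\in\cC\}}e^{N[\cD(L_\sigma)-(1-\eps)\cQ(L_\sigma,B)]}d\sigma\le(1-6\eps)\sup_{\mu\in\cC\cap\cM,\,u\in B_\eps}\cI(\mu,u)+C\eps .
\]
\end{proposition}

\begin{proof}
Let $\delta>0$ be small in terms of $\eps$, and take $\chi_1,\dots,\chi_m$ from Lemma \ref{lem:reg}(ii) for this $\delta$. Below, $C$ does not depend on $\delta$ or $\eps$. Put
\[
q_j=e^{j\delta},\qquad d_j(x)=\big(V''(x)+2U'(q_j)\big)/\sqrt{\xi''(q_j)} .
\]
Given integers $j,n_0,\dots,n_m$, the corresponding \emph{cell} is the set of $\mu\in\cC\cap\cM$ with
\[
q_j\le q<q_{j+1},\qquad\Big\lfloor\frac{r}{\delta\sqrt{q_j\xi'(q_j)}}\Big\rfloor=n_0,\qquad\Big\lfloor\frac1\delta\int\chi_l\circ d_j\,d\mu\Big\rfloor=n_l\quad(1\le l\le m).
\]
For each $(j,n_0)$ there are at most $C_\delta$ nonempty cells.

Fix a cell and a compact set $K\subset J$. Let $Z$ be the integral in the statement, taken over those $\sigma\in K^N$ for which $L_\sigma$ is in the cell. On this set, the exponent is bounded wherever it is finite. Assume $Z>0$. Let $\langle\cdot\rangle$ be the average with respect to the normalized integrand, and let $\bar\mu=\langle L_\sigma\rangle$. Then $\bar\mu$ lies in the cell, and it is the law of each coordinate. By subadditivity of entropy,
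\begin{equation}\label{eq:csiszar}
\frac1N\log Z\le\Ent(\bar\mu)+\langle\cD(L_\sigma)\rangle-(1-\eps)\langle\cQ(L_\sigma,B)\rangle .
\end{equation}

\emph{The determinant term.} By \eqref{eq:U} and Lemma \ref{lem:reg}(i), every $\mu$ in the cell satisfies
\[
\cD(\mu)=\frac12\log\frac{\xi''(q_j)}{2\pi\xi'(q_j)}+\Phi_1\big((d_j)_*\mu\big)+O(\delta).
\]
By Lemma \ref{lem:reg}(ii), this equals $\int\log|d_j-i|\,d\mu$ plus a constant depending on the cell, up to $O(\delta)$. Hence $\langle\cD(L_\sigma)\rangle\le\cD(\bar\mu)+C\delta$.

\emph{The Gaussian term.} Define $\cQ_j$ by replacing $q$ with $q_j$ in \eqref{eq:Q}, except inside $U(q)$ and $qU'(q)$. Then $\cQ_j$ and $\cQ$ are finite at the same points, and \eqref{eq:ap1} gives $|\cQ_j-\cQ|\le C\delta(1+\cQ)$ on the cell. The first term of $\cQ_j$ is affine in $w$, and $\langle r^2\rangle-\langle r\rangle^2\le\delta^2q_j\xi'(q_j)$. So its value at $\bar\mu$ exceeds its average by at most $\delta^2$.

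For the second term, choose measurably $u_\sigma\in B$ with $\cQ(L_\sigma,u_\sigma)\le\cQ(L_\sigma,B)+\delta$. These numbers are bounded, and $\bar u=\langle u_\sigma\rangle\in B$. Since $\Gamma_{q_j}$ is convex,
\[
\Gamma_{q_j}\big(\bar u+\langle v\rangle+\langle U(q)\rangle,\langle\tilde r\rangle\big)\le\big\langle\Gamma_{q_j}(u_\sigma+v+U(q),\tilde r)\big\rangle .
\]
In case (S), the left side is the second term of $\cQ_j(\bar\mu,\bar u)$. In case (T), the functions $U(q)$ and $qU'(q)$ oscillate by at most $C\delta\sqrt{\xi(q_j)}$ on the cell, by \eqref{eq:U}. Take the minimizer $y$ for the left side. Change the coordinate with the largest $\beta_k^2q_j^k$ so that $\sum ky_k=\tilde r(\bar\mu)$. This changes $(\sum y_k^2/(2\beta_k^2q_j^k))^{1/2}$ by at most $C\delta$, and the new $y$ satisfies $|u(\bar\mu,y)-\bar u|\le C\delta<\eps$. In both cases we obtain
\[
\bar Q:=\cQ(\bar\mu,B_\eps)\le(1+C\delta)\langle\cQ(L_\sigma,B)\rangle+C\delta .
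\]

\emph{Summation.} Let $\bar I=\Ent(\bar\mu)+\cD(\bar\mu)-\bar Q$. This is at most the supremum in the statement, and $\bar Q\le2(C-\bar I)$ by \eqref{eq:ap2}. For small $\delta$, \eqref{eq:csiszar} now gives
\[
\frac1N\log Z\le\bar I+2\eps\bar Q+\eps\le(1-6\eps)\bar I+C\eps-\eps\bar Q .
\]
We have $\bar Q\ge0$. By \eqref{eq:ap1} and $r^2\le qw$, we also have $\bar Q\ge c_\delta(j_++|n_0|)-C_\delta$. These bounds do not depend on $K$, so we may let $K\uparrow J$. Only $j\ge-N^3/\delta-1$ occurs. The resulting bounds on $e^{-\eps N\bar Q}$ therefore sum to $O(N^3)$ over all cells, which proves the proposition.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $(\mu,y)$ be regular, and let $B$ and $A$ be neighborhoods of $u(\mu,y)$ and $\iota(\mu)$. Then
\[
\liminf_{N\to\infty}\frac1N\log\E\Crt_N(B,A)\ge\cI^*(\mu,y).
\]
In case (S), the same holds with $[0,1/N]$ in place of $A$ if, for some $a$,
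\begin{equation}\label{eq:stable}
V''>a\ \text{ on }\supp\mu\qquad\text{and}\qquad\xi''(q)\int\frac{d\mu}{V''-a}<a .
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ be the density of $\mu$. Let $T_N$ be the set of $\sigma\in(\supp\mu)^N$ such that $L_\sigma$ is within $\delta_N$ of $\mu$ and $N^{-1}\sum\log f(\sigma_i)\le-\Ent(\mu)+\delta_N$. If $\delta_N\to0$ slowly, the law of large numbers gives $\mu^{\otimes N}(T_N)\to1$. Hence $\mathrm{Leb}(T_N)\ge e^{N\Ent(\mu)-o(N)}$. It thus suffices to show that the integrand of Proposition \ref{prop:KR} is at least $e^{N(\cI^*(\mu,y)-\Ent(\mu))-o(N)}$ along an arbitrary sequence $\sigma\in T_N$.

Decompose $M$ along $\hat\sigma$ and $\hat\sigma^\perp$, with blocks $M_{11}\in\R$, $z\in\R^{N-1}$ and $M'$. By Lemma \ref{lem:cond}(ii), $M'$ is the compression of $D+\sqrt sG$ and is independent of $(Y,M_{11},z)$. Let $F_N$ be the event that $Y$ lies in a small fixed ball around $y$. On $F_N$, for large $N$, we have $H_N(\sigma)/N\in B$, and $|M_{11}|$ is bounded away from $0$. By Lemma \ref{lem:cond}(i),
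\begin{equation}\label{eq:FN}
e^{-N\cQ_0(L_\sigma)}\,\PP_\sigma(F_N)\ge\exp\Big(-N\Big[\frac{w-r^2/q}{2\xi'}+\sum_k\frac{y_k^2}{2\beta_k^2q^k}\Big]-o(N)\Big).
\end{equation}

By interlacing, $\ind(\sigma)$ exceeds the number of negative eigenvalues of $M'$ by $0$ or $1$. By (R1) in Appendix \ref{app:RM}, there is therefore an event $E_N$, determined by $M'$, such that $\PP_\sigma(E_N)\to1$ and $\ind(\sigma)/N\in A$ on $E_N$. Under \eqref{eq:stable} we take instead $E_N=\{M'\succ0\}$, on which $\ind(\sigma)\le1$. To see that its probability tends to $1$, let $g'$ be a standard Gaussian vector. The Sudakov--Fernique inequality gives
\[
\E\max_{\|x\|=1}\big[-x^\top(D+\sqrt sG)x\big]\le\E\max_{x\in\R^N}\big[2\sqrt{s/N}\,g'\cdot x-x^\top(D-a)x\big]-a=\frac sN\Tr(D-a)^{-1}-a .
\]
The right side has a negative limit, and the maximum on the left has variance $O(1/N)$.

Finally, $\det M=M_{11}\det(M'-zz^\top/M_{11})$. Given $(Y,M_{11},z)$, the last matrix is a multiple of a GOE plus a deterministic matrix. By interlacing, the spectral measure of this deterministic matrix converges to $\nu_\mu$, uniformly in the conditioning. Lemma \ref{lem:detlow} applies to every such sequence of matrices, so
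\[
\E_\sigma\big[|\det M|\one_{E_N\cap F_N}\big]\ge\PP_\sigma(F_N)\,e^{N\Phi_s(\nu_\mu)-o(N)} .
\]
Together with \eqref{eq:rho} and \eqref{eq:FN}, this is the required bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: The Limit}\label{sec:proofmain}

\noindent Lemma \ref{lem:regular} and Proposition \ref{prop:lower} give the lower bound in \eqref{eq:main}. For every interval $B$, Propositions \ref{prop:KR}, \ref{prop:density}, \ref{prop:origin} and \ref{prop:upper} give
\begin{equation}\label{eq:upperfinal}
\limsup_{N\to\infty}\frac1N\log\E\Crt_N(B)\le\lim_{\eps\downarrow0}\sup_{B_\eps}\Sigma .
\end{equation}
This proves \eqref{eq:main} in case (S).

In case (T), $\Sigma$ is upper semicontinuous away from $0$ by Lemma \ref{lem:compact}(i). So the right side of \eqref{eq:upperfinal} is $\sup_{\bar B}\Sigma$. We must show that $\cI(\mu,u)\le\sup_B\Sigma$ when $u$ is an endpoint of $B$ and $\cI(\mu,u)$ is finite. For mixed models, $\cI(\mu,\cdot)$ is continuous. For pure models, $u=\int\theta\,d\mu+2qU'(q)/P-U(q)$. The function $\theta$ is analytic and unbounded on $J$, so $1,x^2,\theta$ are linearly independent on every set of positive Lebesgue measure. Hence there is a bounded $\phi$ with $\int\phi\,d\mu=\int x^2\phi\,d\mu=0$ and $\int\theta\phi\,d\mu=\pm1$. For the right sign, $(1+t\phi)\mu$ has energy $u\pm t\in B$, and Lemma \ref{lem:compact}(ii) applies.

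The limit is bounded above by \eqref{eq:ap2}. For $B=\R$, any uniform law on a compact interval shows that it is not $-\infty$. \qed

\medskip
If (S) holds and $V\to+\infty$, then \eqref{eq:main} also holds for $B=[u,\infty)$, as claimed in Remark \ref{rem:CLS}. Indeed, \eqref{eq:upperfinal} applies, and $\Sigma$ has the same supremum on $[u,\infty)$ as on $(u,\infty)$. For mixed models this is continuity in $u$. For pure models, mix $\mu$ with a uniform law on an interval where $\theta>u$.

\subsection{Proof of Theorem \ref{thm:index}}

\noindent (i) The lower bound follows from Lemma \ref{lem:regular} and Proposition \ref{prop:lower}. For the upper bound, fix a real number $\ell$ larger than the second supremum, and a large $T$. By Proposition \ref{prop:origin} we may ignore the region $q<e^{-N^3}$. Let $\cK$ be the projection of $\cK_T$ on the first coordinate. If $L_\sigma\notin\cK$, then $\cQ(L_\sigma,B)\ge T$. Use Proposition \ref{prop:density} with $\eps=1/20$ and Proposition \ref{prop:upper} with $\eps=1/10$. They show that such $\sigma$ contribute at most $e^{N(C-T/20)}\le e^{N\ell}$.

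Since $\cK$ is compact, it remains to find around each $\mu\in\cK$ a closed ball $\cC$ such that $\{L_\sigma\in\cC\cap\cK\}$ contributes at most $e^{N\ell+o(N)}$.

If $\iota(\mu)\in\bar A$, then $\mu$ is not in the projection of the compact set $\{u\in B,\ \cI\ge\ell\}$. Choose $\cC$ disjoint from this projection. Then apply Propositions \ref{prop:density} and \ref{prop:upper}, and let $\eps\downarrow0$.

If $\iota(\mu)\notin\bar A$, approximate $\one_{(-\infty,0)}$ from above and from below by bounded Lipschitz functions $\chi$. By (R1), $N^{-1}\E\Tr\chi(D+\sqrt sG)$ is as close to $\iota(\mu)$ as we wish when $L_\sigma\in\cC\cap\cK$, $\cC$ is small and $N$ is large. The matrix $R$ changes the index by at most $2$. So (R3) gives $\PP_\sigma(\ind(\sigma)/N\in A)\le e^{-c'N^2}$ for some $c'>0$. On $\cK$, both $\cD$ and $q$ are bounded. By Proposition \ref{prop:density}, the contribution is superexponentially small.

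\medskip\noindent (ii) For the upper bound, apply (i) with $A=[0,\alpha]$ and let $\alpha\downarrow0$, using Lemma \ref{lem:compact}(i).

For the lower bound, let $u\in B$, $\iota(\mu)=0$ and $\cI(\mu,u)>-\infty$. By Lemma \ref{lem:minmax}(ii), there is $a>0$ with $V''>a$ $\mu$-almost surely and $s\int(V''-a)^{-1}d\mu=a$. On each half-line, the leading exponent $d$ of $V$ exceeds $P\ge2$. The functions $1$, $x^2$, $\theta$ and $(V''-a)^{-1}$ therefore grow at the four distinct rates $|x|^0$, $|x|^2$, $|x|^d$ and $|x|^{2-d}$. By analyticity, they are linearly independent on every set of positive Lebesgue measure. So there is a bounded $\phi$, supported in a compact subset of $\{V''>a\}$, with
\[
\int\phi\,d\mu=\int x^2\phi\,d\mu=0,\qquad\int\frac{\phi}{V''-a}\,d\mu=-1,\qquad\int\theta\phi\,d\mu=\pm1 .
\]
Choose the sign so that $u\pm t\in B^\circ$ for small $t>0$. Passing to $((1+t\phi)\mu,u\pm t)$ lowers $\cI$ arbitrarily little, and it makes the second inequality in \eqref{eq:stable} hold.

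Now follow the proof of Lemma \ref{lem:regular}. Truncate by conditioning on $\{|x|\le n,\ V''\ge a+1/n\}$, and choose $\pi$ with support in $\{V''>a\}$. This is possible because $\theta$ is not constant on any interval. The resulting regular pairs satisfy \eqref{eq:stable}, and Proposition \ref{prop:lower} completes the proof. \qed

\section{Analysis of the Variational Formula}\label{sec:analysis}

\subsection{Proof of Theorem \ref{thm:main}: The Finite-Dimensional Formula}

\noindent In this subsection $q$ is a fixed parameter, not tied to $\mu$. So are $s$, $\xi'$ and the function $d=V''+2U'(q)$. Let $\cM'$ be the convex set of $\mu\in\cM$ with finite entropy. With $F_s$ as in Appendix \ref{app:free}, put
\[
\cJ(a,\mu)=\Ent(\mu)-\frac{w}{2\xi'}-\frac12\log(2\pi\xi')+\sup_{b>0}F_s(a,b;d_*\mu),\qquad\cJ(\mu)=\min_a\cJ(a,\mu).
\]
Let $\tau(x)=(x^2,xV'(x),V(x))$. For $z\in\R^3$, let $j(z)=\sup\{\cJ(\mu):\mu\in\cM',\ \int\tau\,d\mu=z\}$. By Lemma \ref{lem:minmax}(i), \eqref{eq:finite} holds with $j(q,r,v)$ in place of $S(q,r,v)$. We must show that the two are equal.

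\begin{lemma}\label{lem:concave}
For each $a$, the functional $\cJ(a,\cdot)$ is concave on $\cM'$. Hence $\cJ$ and $j$ are concave.
\end{lemma}

\begin{proof}
Write $t=b^2$ and $k_t(x)=((d(x)-a)^2+t)^{1/2}$. If $\mu$ has density $f$, then
\[
\Ent(\mu)+F_s(a,b;d_*\mu)=\frac{a^2-t}{2s}+\int f\log\frac{k_t}{f}\,dx .
\]
The function $(f,k)\mapsto f\log(k/f)$ is jointly concave and nondecreasing in $k$, and $k_t$ is concave in $t$. So the right side is jointly concave in $(f,t)$. Its supremum over $t>0$ is then concave in $f$.
\end{proof}

We use Fan's minimax theorem \cite{Fan}. It states that $\min_a\sup_\mu=\sup_\mu\min_a$ for a real function that is continuous and convex in $a$ on a compact interval, and concave in $\mu$ on a convex set. By Lemmas \ref{lem:minmax}(i) and \ref{lem:concave}, it applies on $[-\sqrt s,\sqrt s]\times\cM'$. For each $\lambda\in\R^3$ we get
\begin{align*}
\sup_{\mu\in\cM'}\Big\{\cJ(\mu)+\int\lambda\cdot\tau\,d\mu\Big\}&=\min_{|a|\le\sqrt s}\ \sup_{\mu\in\cM'}\Big\{\cJ(a,\mu)+\int\lambda\cdot\tau\,d\mu\Big\}\\
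&=\min_{|a|\le\sqrt s}\ \sup_{b>0}\Big\{\frac{a^2-b^2}{2s}+\log\int_J\frac{|d-a-ib|}{\sqrt{2\pi\xi'}}\,e^{-V'^2/(2\xi')+\lambda\cdot\tau}dx\Big\}.
\end{align*}
The second equality is the equality case of Gibbs' inequality; the optimizer belongs to $\cM'$ by \eqref{eq:ui}. The minimum may be taken over all real $a$, because $\cJ(a,\mu)\ge\cJ(\mu)$ for every $a$.

Lemma \ref{lem:reg}(i) and Gibbs' inequality give $\cJ(\mu)\le C_q-w/(4\xi')$. As in Lemma \ref{lem:compact}, the superlevel sets of $\cJ$ are therefore compact, and $\int\tau\,d\mu$ is continuous on them. So $j$ is upper semicontinuous. It is also concave, bounded above and not identically $-\infty$. The Fenchel--Moreau theorem gives
\[
j(z)=\inf_{\lambda\in\R^3}\Big[\sup_{\mu\in\cM'}\Big\{\cJ(\mu)+\int\lambda\cdot\tau\,d\mu\Big\}-\lambda\cdot z\Big].
\]
At $z=(q,r,v)$ this is \eqref{eq:S}. \qed

\subsection{Proof of Theorem \ref{thm:ground}}

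\noindent A measure with $\iota(\mu)=0$ avoids the region where $V''$ is small. The next lemma shows that moving a little mass there always increases $\cI$.

\begin{lemma}\label{lem:improve}
Assume (S), $V\to+\infty$ and $\inf V''\le0$. If $\iota(\mu)=0$ and $\cI(\mu,u)>-\infty$, then there are $\mu'\in\cM$ and $u'>u$ with $\cI(\mu',u')>\cI(\mu,u)$.
\end{lemma}

\begin{proof}
Let $s=\xi''(q(\mu))$, $\nu=\nu_\mu$ and $a=a_s(\nu)$. By Lemma \ref{lem:minmax}(ii), $a>0$ and $V''>a$ $\mu$-almost surely. Let $\pi_1$ be uniform on a compact interval where $V''\le a/2$.

Let $x_L$ be the first positive point at which $\theta$ reaches a large level $L$. Then $\theta'(x_L)\ge0$, so $V''(x_L)\ge(P-1)V'(x_L)/x_L$, which tends to infinity with $L$. We can thus choose a uniform law $\pi_2$ on a compact interval where $V''\ge2a$, in such a way that $\pi=(\pi_1+\pi_2)/2$ satisfies $\int\theta\,d\pi>u$. Put
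\[
\mu_t=(1-t)\mu+t\pi,\qquad u_t=(1-t)u+t\int\theta\,d\pi>u .
\]
For pure models, $u_t=\int\theta\,d\mu_t$. So for every model, $\cQ(\mu_t,u_t)$ and $\log\xi'(q(\mu_t))$ change by $O(t)$. Since $\pi_1$ is singular with respect to $\mu$ and $\pi_2$,
\[
\Ent(\mu_t)\ge\Ent(\mu)+\frac t2\log\frac1t-O(t).
\]

It remains to show that the $\Phi$ term loses at most $O(t)$. By Lemma \ref{lem:reg}(i), we may keep $s$ fixed. Let $\nu_t=\nu_{\mu_t}$ and $a_t=a_s(\nu_t)$. Then $a_t\to a$ by Lemma \ref{lem:reg}(iii). Let $b_t\in[0,\sqrt s]$ maximize $F_s(a_t,\cdot\,;\nu)$. By Lemma \ref{lem:minmax}(i),
\[
\Phi_s(\nu_t)\ge F_s(a_t,b_t;\nu_t)=(1-t)F_s(a_t,b_t;\nu)+tF_s(a_t,b_t;\nu_\pi)\ge(1-t)\Phi_s(\nu)-O(t).
\]
The last step uses that $|V''-a_t|\ge a/4$ on $\supp\pi$ for small $t$. Thus $\cI(\mu_t,u_t)\ge\cI(\mu,u)+\frac t2\log\frac1t-O(t)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:ground}]
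Since $V(x)/|x|^P\to+\infty$, the maximum of $H_N$ is attained. If $u_N\ge u>0$, the maximizer is a nonzero critical point of index $0$. By Theorem \ref{thm:index}(i) with $A=\{0\}$, $\PP(u_N\ge u)$ is exponentially small for each $u>u_0$. The Borel--Cantelli lemma gives $\limsup u_N\le u_0$. Clearly $u_0\le u_c$, and $u_c<\infty$ because $\{u\ge1,\ \cI\ge-1\}$ is compact.

Assume now that $\inf V''\le0$, and let $u>0$. We have $\Theta(u)>-\infty$, because $\theta$ is unbounded above. If $\Theta_0(u)>-\infty$, it is attained by Lemma \ref{lem:compact}(i). Lemma \ref{lem:improve} then gives $\Theta_0(u)<\Theta(u)$.

If $u_0>0$, then $\Theta_0\ge0$ on $(0,u_0)$. By compactness, there is $(\mu,u)$ with $u\ge u_0$, $\iota(\mu)=0$ and $\cI(\mu,u)\ge0$. Lemma \ref{lem:improve} yields $u'>u_0$ with $\Theta(u')>0$. Since $\Theta$ is nonincreasing, $u_c\ge u'>u_0$.
\end{proof}

\appendix

\section{Free Convolution}\label{app:free}

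\noindent Throughout, $\nu$ is a probability measure on $\R$ with $\int\log(1+|y|)\,d\nu<\infty$. Then $\varrho=\nu\boxplus\semi_1$ has the same property, by (R1) below and Weyl's inequality. Put
\[
F_s(a,b;\nu)=\frac{a^2-b^2}{2s}+\int\log|y-a-ib|\,\nu(dy),\qquad b_\nu(a)=\inf\Big\{b>0:\int\frac{\nu(dy)}{|y-a-ib|^2}\le1\Big\}\le1 .
\]
We use the following results of Biane \cite{Bia}. The map $m\mapsto m+\int(m-y)^{-1}\nu(dy)$ is a homeomorphism from $\Omega=\{a+ib:b\ge b_\nu(a)\}$ onto the closed upper half-plane, and it is conformal in the interior. Its inverse $\omega$ satisfies $\int(z-\lambda)^{-1}\varrho(d\lambda)=z-\omega(z)$ for $\Im z>0$. On the real line, $\Re\omega$ is an increasing homeomorphism of $\R$, $\Im\omega=b_\nu(\Re\omega)$, and $\Im\omega/\pi$ is the density of $\varrho$.

In particular, this density is at most $1/\pi$. On $\Omega$ we have $\int|y-m|^{-2}d\nu\le1$, so $|z-\omega(z)|\le1$.

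\begin{lemma}\label{lem:minmax}
\begin{itemize}
\item[(i)] The supremum $\sup_{b>0}F_s(a,b;\nu)$ equals $\max_{0\le b\le\sqrt s}F_s(a,b;\nu)$ and is a convex function of $a$. Its minimum is $\Phi_s(\nu)$, and it is attained at a unique point $a_s(\nu)\in[-\sqrt s,\sqrt s]$.
\item[(ii)] If $\nu\boxplus\semi_s$ gives no mass to $(-\infty,0)$, then $a=a_s(\nu)$ satisfies $\nu((-\infty,a])=0$ and $a=s\int(y-a)^{-1}d\nu>0$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling we may take $s=1$. As a function of $b^2$, $F_1$ is concave, with derivative $\frac12(\int|y-a-ib|^{-2}d\nu-1)$. So its supremum $F^*(a)$ is its value at $b_\nu(a)$.

Let $\ell(z)=\int\log|z-\lambda|\,\varrho(d\lambda)$. For $\Im z>0$,
\begin{equation}\label{eq:logpot}
\ell(z)=\int\log|\omega(z)-y|\,\nu(dy)+\tfrac12\Re\big[(\omega(z)-z)^2\big].
\end{equation}
Indeed, both sides are real parts of holomorphic functions with derivative $z-\omega(z)$, and both equal $\log|z|+o(1)$ as $z\to i\infty$. The identity extends to real $z$ by continuity. Here we use that $\varrho$ has a bounded density and that $\int|y-m|^{-2}d\nu\le1$ on $\Omega$.

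It follows that $K(z)=z^2/2-\ell(z)$ is $C^1$ on $\R$, with strictly increasing derivative $\Re\omega(z)$. For $a=K'(z)$, \eqref{eq:logpot} reads $F^*(a)=az-K(z)$. Thus $F^*$ is the Legendre transform of $K$. It is convex, and $F^*(a)\ge-K(0)=\Phi_1(\nu)$, with equality only at $a=\Re\omega(0)\in[-1,1]$. This proves (i).

In (ii), the density of $\varrho$ vanishes on $(-\infty,0]$. So $b_\nu(a')=0$, and hence $\int(y-a')^{-2}d\nu\le1$, for all $a'\le a$. Integrating over $a'\in[a-L,a]$ shows that $\nu([a-L,a])=0$ for every $L>0$. Finally, $\omega(0)=a$ is the stated equation.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $\Psi(\nu)=\Phi_1(\nu)-\int\log|y-i|\,d\nu$.
\begin{itemize}
\item[(i)] $\Phi_s(\nu)\le\int\log(\sqrt s+|y|)\,d\nu$. If $s\le s'$, then $|\Phi_s(\nu)-\Phi_{s'}(\nu)|\le(s'/s-1)/2$. Translating $\nu$ by $t$ changes $\Phi_s(\nu)$ by at most $|t|/\sqrt s$.
\item[(ii)] For each $\delta>0$ there are continuous functions $\chi_1,\dots,\chi_m$ vanishing at infinity such that, for all $\nu$ and $\nu'$,
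\[
|\Psi(\nu)-\Psi(\nu')|\le\delta+\max_l\Big|\int\chi_l\,d(\nu-\nu')\Big| .
\]
\item[(iii)] Suppose that $\nu_n\to\nu$ weakly, that $\log(1+|y|)$ is uniformly integrable, and that $s_n\to s>0$. Then $\Phi_{s_n}(\nu_n)\to\Phi_s(\nu)$ and $a_s(\nu_n)\to a_s(\nu)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For the first claim, take $a=0$ in Lemma \ref{lem:minmax}(i). For the second, restrict both min-max problems to $|a|,b\le\sqrt{s'}$. The third follows by scaling from $|\ell'|\le1$.

(ii) Let $\eta=1/n$. Rounding $b\in[0,1]$ up to the grid $\{\eta,2\eta,\dots,1\}$ lowers $F_1$ by at most $\eta$. For $b\ge\eta$ and $|a|\le1$, we have $|\partial_aF_1|\le2/\eta$. So $\Phi_1(\nu)$ is within $3\eta$ of the min-max of $F_1$ over $a\in\eta^2\mathbb Z\cap[-1,1]$ and $b$ in the grid. Take $6\eta\le\delta$, and let the $\chi_l$ be the functions $\log(|y-a-ib|/|y-i|)$ for these finitely many $(a,b)$.

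(iii) The first claim follows from (i) and (ii). Rounding $b$ as above shows that $\sup_bF_s(a,b;\nu_n)\to\sup_bF_s(a,b;\nu)$ for each $a$. These functions of $a$ are convex, and the limit has a unique minimizer. So the minimizers converge.
\end{proof}

\section{Random Matrix Results}\label{app:RM}

\noindent We use three known facts, in which $A$ and $A_N$ are deterministic symmetric matrices.
\begin{itemize}
\item[(R1)] \cite{Pas,BV} If $\mu_{A_N}\to\nu$ weakly and $s_N\to s>0$, then $\mu_{A_N+\sqrt{s_N}G}\to\nu\boxplus\semi_s$ weakly in probability. The limit is weakly continuous in $(\nu,s)$.
\item[(R2)] \cite[Theorem 1]{APSSS} The measure $\E\mu_{A+G}$ has a density bounded by an absolute constant.
\item[(R3)] \cite{GZ} If $f$ is Lipschitz, then $\Tr f(A+G)$ is a $\sqrt2\|f\|_{\rm Lip}$-Lipschitz function of a standard Gaussian vector. It is therefore sub-Gaussian about its mean, with variance proxy $2\|f\|_{\rm Lip}^2$.
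\end{itemize}
The next two lemmas are variants of results in \cite{BBM1,BCG,CLS}. We need them without any bound on the deterministic matrix.

\begin{lemma}\label{lem:detup}
Let $\eps>0$ and $m\ge1$. There are $\eta>0$ and $N_0$ such that, for all $N\ge N_0$ and all real diagonal $D$,
\[
\big(\E|\det(D+G+i\eta)|^m\big)^{1/m}\le e^{N(\Phi_1(\mu_D)+\eps)} .
\]
\end{lemma}

\begin{proof}
Let $\eta=\eps/4$ and $\mathcal L(D)=N^{-1}\E\log|\det(D+G+i\eta)|$. By (R3), the left side is at most $\exp(N\mathcal L(D)+Cm/\eta^2)$.

Let $D^K$ be $D$ with its entries clipped to $[-K,K]$, and put $Z_D=I+(D+i\eta)^{-1}G$. Then $Z_D^{-1}=I-(D+G+i\eta)^{-1}G$ has norm at most $1+\|G\|/\eta$ for every $D$. Also $\|Z_D-Z_{D^K}\|\le2\|G\|/K$. Hence
\[
\log|\det Z_D|\le\log|\det Z_{D^K}|+\frac{2N}K\|G\|\big(1+\|G\|/\eta\big),
\]
and so
\[
\mathcal L(D)\le\mathcal L(D^K)+\int\log|y+i\eta|\,d(\mu_D-\mu_{D^K})+C_\eta/K .
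\]
The probability measures on $[-K,K]$ form a compact set, and $\E\mu_{D^K+G}$ has bounded second moment. By (R1), uniformly in $D$,
\[
\mathcal L(D^K)=\int\log|\lambda+i\eta|\,d(\mu_{D^K}\boxplus\semi_1)+o(1)\le\Phi_1(\mu_{D^K})+\eta+o(1).
\]
The inequality uses the density bound $1/\pi$ and $\int\frac12\log(1+\eta^2/\lambda^2)\,d\lambda=\pi\eta$. Altogether,
\[
\mathcal L(D)-\Phi_1(\mu_D)\le\Psi(\mu_{D^K})-\Psi(\mu_D)+\int\log\frac{|y+i\eta|}{|y+i|}\,d(\mu_D-\mu_{D^K})+\frac{C_\eta}K+\eta+o(1).
\]
If $\chi$ vanishes at infinity, then $\int\chi\,d(\mu_D-\mu_{D^K})\to0$ as $K\to\infty$, uniformly in $D$. By Lemma \ref{lem:reg}(ii), the right side is at most $\eps/2+o(1)$ once $K$ is large.
\end{proof}

\begin{lemma}\label{lem:detlow}
Suppose that $\mu_{A_N}\to\nu$ weakly with $\nu$ compactly supported, that $s_N\to s>0$, and that $\PP(E_N)\to1$. Then
\[
\liminf_{N\to\infty}\frac1N\log\E\big[|\det(A_N+\sqrt{s_N}G)|\one_{E_N}\big]\ge\Phi_s(\nu).
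\]
\end{lemma}

\begin{proof}
Let $\varrho_N$ be the spectral measure of $A_N+\sqrt{s_N}G$. By Jensen's inequality, it suffices to bound $\E[\int\log|\lambda|\,d\varrho_N\mid E_N]$ from below. Choose $L>1$ such that $\nu\boxplus\semi_s$ is supported in $[-L,L]$. For $\eta\in(0,1)$,
\[
\log|\lambda|\ge\log\big((|\lambda|\vee\eta)\wedge L\big)-\log^+(\eta/|\lambda|).
\]
By (R1), the contribution of the first term converges to a limit that is at least $\Phi_s(\nu)$. By (R2), the contribution of the second is at least $-C\eta/\sqrt s$ for large $N$. Let $\eta\downarrow0$.
\end{proof}

\end{document}
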